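# The Chiral Equivariant Cohomology of a Point

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We compute the chiral equivariant cohomology $\mathbf H^*_G(\mathbb C)$ of a point for $G=SU(2)$. It is the kernel of one screening operator on the affine vertex algebra of $\mathfrak{sl}_2$ at level $-3/2$. It is purely even, and we give its character in closed form. For every simple $G$, we determine the image of $\mathbf H^*_G(\mathbb C)$ in the relative semi-infinite cohomology of the adjoint $\beta\gamma$-system, and we compute the weight two subspace. We deduce that $\mathbf H^*_G(\mathbb C)$ is unbounded below in degree and is not finitely strongly generated.

Keywords: chiral equivariant cohomology, semi-infinite Weil algebra, semi-infinite cohomology, screening operator.

**Contents**

1. Introduction
2. Background
3. From the Basic Complex to Semi-infinite Cohomology
4. Rank One Case
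5. General Case
6. Concluding Remarks

## 1. Introduction

### 1.1. The chiral point algebra

Let $G$ be a compact connected Lie group with complexified Lie algebra $\mathfrak g$. Lian and Linshaw [12] defined a vertex algebra valued equivariant cohomology whose coefficient algebra $\mathbf H_G^*(\mathbb C)$ is the basic cohomology of the semi-infinite Weil algebra $\mathcal W(\mathfrak g)$. They computed it for tori. For simple $G$ they computed the subspaces of weight 0 and 1, and found a Virasoro class $\mathbf L$ of weight 2.

Lian, Linshaw and Song showed that $\mathbf L$ is a conformal structure [13]. They also proved that for simple $G$ and a $G$-manifold $M$,
$$\mathbf H^*_G(\mathcal Q'(M))_+\cong \mathbf H_G^*(\mathbb C)_+\otimes H^*(M^G),\tag{1.1}$$
where $\mathcal Q'(M)$ is generated by the differential forms inside the chiral de Rham complex, and $+$ denotes positive weight [14].

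The closest earlier work on $\mathbf H_G^*(\mathbb C)$ itself is Linshaw's [15]. He constructed a linear injection $U(\mathfrak{sl}_2)\to\mathbf H^*_{SU(2)}(\mathbb C)$ and conjectured that its image, with the classical generator, strongly generates. To our knowledge, $\mathbf H^*_G(\mathbb C)$ has not been computed for any non-abelian group.

### 1.2. Semi-infinite cohomology

Let $V$ be the relative semi-infinite cohomology [8] of $\hat{\mathfrak g}$ with coefficients in the $\beta\gamma$-system $\mathcal S(\mathfrak g)$; see [3][7]. In physics, $V$ is the vertex algebra of $N=4$ super Yang–Mills theory [5]. The chiral Koszul differential $K$ acts on $V$ as a supercharge.

Let $\bar{\mathcal A}\subset V$ be the image of the commutant $\mathcal A=\mathcal S(\mathfrak g)^{\mathfrak g[t]}$. We study $\mathbf H_G^*(\mathbb C)$ through a natural homomorphism $\pi:\mathbf H^*_G(\mathbb C)\to V$.

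### 1.3. Outline of main results

For $G=SU(2)$ we show that $\pi$ is injective, and obtain a resolution
$$0\to\mathbf H^*_{SU(2)}(\mathbb C)\to V_0\to V_1\to V_2\to\cdots$$
by the Weyl modules of $\widehat{\mathfrak{sl}}_2$ at level $-3/2$ (Theorem 4.3). This gives the dimension in every degree and weight (Corollary 4.4).

For every simple $G$ we prove the following.

- The image of $\pi$ is exactly $\bar{\mathcal A}\cap\operatorname{Ker}K$ (Theorem 5.4).
- The character of $\mathbf H^*_G(\mathbb C)$ has an explicit lower bound, and $\mathbf H^*_G(\mathbb C)$ is not finitely strongly generated (Corollary 5.5).
- The map $\pi$ is injective in weights at most 2, and the weight two subspace is given by a formula in generalized exponents (Theorem 5.6).

We do not prove that $\pi$ is injective in all weights when the rank exceeds one.

The main outside inputs are a branching rule of Adamović, Kac, Möseneder Frajria, Papi and Perše [2], and Garland's theorem [9][11]. The homotopy in Lemma 2.2 comes from [13][15], and the filtration by $b$-number from [15]. The odd operators of Section 2.3 are modes of the $N=4$ supercurrents of [5]. The $\mathfrak{sl}_2$-action in Lemma 4.2 is an instance of the outer symmetry studied by Beem and Garner [4]; we construct it directly.

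## 2. Background

From now on $\mathfrak g$ is simple, and $\mathfrak g_\pm=t^{\pm1}\mathfrak g[t^{\pm1}]$. We identify $\mathfrak g$ with $\mathfrak g^*$ by the Killing form $\kappa$, fix an orthonormal basis $\xi_i$, and sum over repeated indices. The Casimir element $\mathrm{Cas}=\xi_i\xi_i$ acts by 1 on $\mathfrak g$. Brackets are supercommutators, and $X[n]$ is the weight $n$ part of $X$.

### 2.1. The semi-infinite Weil algebra

We use the notation of [12]. The algebra $\mathcal W=\mathcal E\otimes\mathcal S$ has generators $b^i,c^i,\beta^i,\gamma^i$ of weights $1,0,1,0$ and degrees $-1,1,-2,2$, with
$$[b^i(m),c^j(n)]=[\beta^i(m),\gamma^j(n)]=\delta_{ij}\delta_{m+n,-1}.$$
Subspaces of fixed weight and degree are finite-dimensional. The $\beta\gamma$-number counts $\gamma$ as $+1$ and $\beta$ as $-1$.

The conformal vector is $\omega_{\mathcal W}=\omega_{\mathcal S}+\omega_{\mathcal E}$, where $\omega_{\mathcal S}=\beta^i\partial\gamma^i$ and $\omega_{\mathcal E}=-b^i\partial c^i$; products of fields are Wick products. The currents $\Theta^\xi_{\mathcal S}=-\beta^{[\xi,\xi_i]}\gamma^i$ have level $-\kappa$ and Sugawara vector $L_{\mathcal S}=-\Theta_{\mathcal S}^i\Theta_{\mathcal S}^i$. Put $\Theta^\xi_{\mathcal E}=b^{[\xi,\xi_i]}c^i$ and $\Theta_{\mathcal W}=\Theta_{\mathcal S}+\Theta_{\mathcal E}$. We write $J,K,D$ for the anticommuting differentials
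$$J=\big((\Theta^i_{\mathcal S}+\tfrac12\Theta^i_{\mathcal E})c^i\big)(0),\qquad K=(\gamma^ib^i)(0),\qquad D=J+K.$$

The horizontal subalgebra is $\langle b,\beta,\gamma\rangle$. Its $\mathfrak g[t]$-invariants form $\mathcal W_{bas}$, and $\mathbf H^*_G(\mathbb C)=H^*(\mathcal W_{bas},D)$. Since $[J,b^\xi(n)]=[D,b^\xi(n)]=\Theta^\xi_{\mathcal W}(n)$, a horizontal element $x$ is basic as soon as $Jx$ or $Dx$ is horizontal.

Put $H=\Theta^i_{\mathcal S}b^i$ and $C=KH=\pm b^ib^j\gamma^{[\xi_i,\xi_j]}$. The following identities are proved in Sections 5 and 7 of [12]:
$$J(\gamma^ib^i)=J(\beta^i\partial c^i)=0,\qquad K(\beta^i\partial c^i)=\omega_{\mathcal W},\qquad JH=-L_{\mathcal S}-\omega_{\mathcal E}.\tag{2.1}$$

### 2.2. The relative complex

Put $\eta^i=\partial c^i$. The relative complex is $R=\langle\beta,\gamma,b,\eta\rangle^G$. It is stable under $J$ and $K$, and $V=H^*(R,J)$.

Let $R^{p,r}$ be spanned by the monomials with $p$ modes of $b$ and $r$ modes of $\eta$. We call $p$ the $b$-number and $r-p$ the ghost number. We write $V^g$ for the part of $V$ of ghost number $g$.

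We have $J=J_b+J_c$, with bidegrees $(-1,0)$ and $(0,1)$. Let $\Lambda=\langle b\rangle$, regarded as the $\mathfrak g[t]$-module $\bigwedge(\mathfrak g[t,t^{-1}]/\mathfrak g[t])$. Then $(R^{p,\bullet},J_c)$ is the Chevalley–Eilenberg complex $C^\bullet(\mathfrak g[t],\mathfrak g;\Lambda^p\otimes\mathcal S)$ [8]. In particular, $\mathcal W_{bas}$ is the kernel of $J_c$ on $R^{\bullet,0}$, and its $b$-number zero part is $\mathcal A$.

### 2.3. Four odd operators

With sums over $m\in\mathbb Z$, consider the weight zero operators
$$K=\sum\gamma^i(m-1)b^i(-m),\qquad \bar K=(\gamma^i\eta^i)(0)=\sum\gamma^i(m-1)\eta^i(-m),$$
$$P=(\beta^i\eta^i)(1)=\sum\beta^i(m)\eta^i(-m),\qquad \bar P=(\beta^ib^i)(1)=\sum\beta^i(m)b^i(-m).$$
Let $F$ be the derivation of $R$ which sends $b^i$ to $\eta^i$ and kills $\eta^i,\beta^i,\gamma^i$. Let $\sigma$ be the automorphism $b^i\mapsto\eta^i$, $\eta^i\mapsto-b^i$, fixing $\mathcal S$.

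**Lemma 2.1.** *The fields $\gamma^ib^i,\gamma^i\eta^i,\beta^i\eta^i,\beta^ib^i$ are $J$-closed, and $[J,F]=0$. In weight $n$,*
$$[K,P]=n,\qquad[\bar K,\bar P]=-n,\qquad[F,K]=\bar K,\qquad[F,\bar P]=P.$$
*All other brackets among $K,\bar K,P,\bar P,F$ vanish.*

Proof: The automorphism $\beta\mapsto\gamma$, $\gamma\mapsto-\beta$ fixes $\Theta_{\mathcal S}$, so it commutes with $J$. Hence (2.1) shows that all four fields are closed.

The operator $F$ is the restriction of $-\frac12(c^i\eta^i)(0)$, and $J(c^i\eta^i)$ is a multiple of $\partial(c^ic^jc^{[\xi_i,\xi_j]})$. So $[J,F]=0$.

The relation $[K,P]=n$ is part of (2.1), and conjugating it by $\sigma$ gives $[\bar K,\bar P]=-n$. The remaining relations follow from the mode expansions and $[b^i(m),\eta^j(k)]=m\delta_{ij}\delta_{m+k,0}$. □

In particular, if $v\in V[n]$ is killed by $K$ and $\bar K$, then
$$K\bar K\bar PPv=-n^2v.\tag{2.2}$$
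Since $F$ kills $\mathcal S$, every $v\in\bar{\mathcal A}\cap\operatorname{Ker}K$ is also killed by $\bar K=[F,K]$.

### 2.4. A Casimir operator

Put $\Delta=L_{\mathcal S}(1)+\omega_{\mathcal E}(1)$. It preserves weight, degree and the bigrading of $R$. Let $\Pi$ be the projection onto its generalized kernel.

**Lemma 2.2.** *The operators $H(k)$, $k\ge0$, preserve $R$ and $\mathcal W_{bas}$, and*
$$[J,H(k)]=-(L_{\mathcal S}+\omega_{\mathcal E})(k),\qquad[D,H(1)]=-(\Delta-C(1)).$$
*Hence $\Pi$ induces the identity on the $J$-cohomology of both $R$ and $\mathcal W_{bas}$.*

Proof: The field $H$ is horizontal and $G$-invariant. By weight and degree, $\Theta^\xi_{\mathcal W}(1)H$ is a multiple of $b^\xi$, and the higher products vanish. Thus for $n,k\ge0$ the bracket $[\Theta_{\mathcal W}^\xi(n),H(k)]$ is a multiple of $n\,b^\xi(n+k-1)$, which kills horizontal elements. The formulas follow from (2.1). They show that $\Delta$ commutes with $J$ and is zero on cohomology. □

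The next lemma is an affine form of the Casselman–Osborne lemma.

**Lemma 2.3.** *Let $X$ be a graded $\hat{\mathfrak g}$-module of level $-\kappa$, bounded below and locally finite over $\mathfrak g$. Let $B\subset\Lambda$ be a graded $\mathfrak g[t]$-submodule. Filtering $C^\bullet(\mathfrak g[t],\mathfrak g;B\otimes X)$ by the weight in $B$ gives a spectral sequence with first page*
$$\bigoplus_N\big(B[N]\otimes H^\bullet(\mathfrak g_+,X)\big)^G.$$
*On the part coming from a $G$-constituent $\mu$ of $B[N]$, the operator $\Delta$ acts by $N-\mathrm{Cas}(\mu)$.*

Proof: The first page is as stated because $\mathfrak g_+$ lowers the weight in $B$. It remains to show that $L_{\mathcal S}(1)+\omega_{\mathcal E}(1)+\mathrm{Cas}$ vanishes on $H^\bullet(\mathfrak g_+,X)$.

This operator commutes with the differential and is natural in $X$. It vanishes on $H^0$ by the Sugawara formula. The module $X$ embeds in the graded module coinduced from $\mathfrak g[t^{-1}]$ and the center. That module satisfies the same hypotheses and has no higher $\mathfrak g_+$-cohomology. Dimension shifting finishes the proof. □

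**Lemma 2.4.** *The operator $\mathrm{Cas}-2$ is invertible on $\mathrm{Sym}^2\mathfrak g$. If $\mathfrak g\ne\mathfrak{sl}_2$, all eigenvalues of $\mathrm{Cas}$ on $\mathfrak g\otimes\mathfrak g$ are less than 3.*

Proof: Normalize the highest root by $(\theta,\theta)=2$, so that $(\theta,\rho)=h^\vee-1$. A constituent of $\mathfrak g\otimes\mathfrak g$ has highest weight $\theta+\mu$ for a weight $\mu$ of $\mathfrak g$, and
$$2h^\vee\big(\mathrm{Cas}(\theta+\mu)-2\big)=(\mu,\mu)+2(\theta,\mu)+2(\mu,\rho)-2h^\vee.$$
For $\mu=\theta$ the right side is 4, which is less than $2h^\vee$ unless $\mathfrak g=\mathfrak{sl}_2$. If $(\theta,\mu)\le0$, it is negative.

Otherwise $(\theta,\mu)=1$ and $\nu=\theta-\mu$ is a positive root. The right side is then $(\nu,\nu)-2(\nu,\rho)\le0$, with equality only if $\nu$ is simple. In that case the weight $2\theta-\nu$ has multiplicity one in $\mathrm{Sym}^2\mathfrak g$, and it already occurs in the constituent $2\theta$. So it is not a highest weight there. □

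## 3. From the Basic Complex to Semi-infinite Cohomology

Write a basic element as $x=\sum x_p$ according to $b$-number. The differential $J$ lowers $p$ by one, and $K$ raises it by one. Let $M^p$ be the $b$-number $p$ part of $H^*(\mathcal W_{bas},J)$. There are natural maps $M^p\to V^{-p}$, and the image of $M^0$ is $\bar{\mathcal A}$.

**Lemma 3.1.** *The rule $\pi[x]=[x_0]$ defines a vertex algebra homomorphism $\pi:\mathbf H^*_G(\mathbb C)\to V$ with image contained in $\bar{\mathcal A}\cap\operatorname{Ker}K$.*

Proof: The map $x\mapsto x_0$ is a homomorphism $\mathcal W_{bas}\to\mathcal A$. We have $(Dy)_0=Jy_1$, and $Dx=0$ implies $Kx_0=-Jx_2$. □

In weight zero, $\pi$ is the identity of $\mathrm{Sym}(\mathfrak g)^G$. For positive weights we have the following criterion. For $x\in V^{-p}$ with $p\geq 1$, put
$$Yx=Px-\frac1{p+1}F\bar Px.$$

**Lemma 3.2.** *Fix $n>0$. Assume that*

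*(a) $M^p[n]\to V$ is injective for every $p$;*

*(b) if $p\ge1$, $x\in M^p[n]$ and $Kx=0$, then $\bar P\bar Kx\in M^p$ and $Yx\in M^{p-1}$.*

*Then the complex $(M^\bullet[n],K)$ is exact at $M^p$ for $p\ge1$, and $\pi$ maps $\mathbf H_G^*(\mathbb C)[n]$ isomorphically onto $\bar{\mathcal A}[n]\cap\operatorname{Ker}K$.*

Proof: By Lemma 2.1, the operator $N=-\bar P\bar K$ commutes with $K$ and satisfies $N^2=nN$. If $Kx=0$, then $KPx=nx$ and $KF\bar Px=-\bar K\bar Px=(n-N)x$. Therefore
$$KYx=\frac{pn+N}{p+1}\,x.$$
By (b), $N$ preserves $M^p[n]\cap\operatorname{Ker}K$, and $pn+N$ is invertible on it. This proves exactness.

Now let $x=x_p+x_{p+2}+\cdots$ be a homogeneous basic $D$-cocycle of weight $n$. Then $x_p$ defines a $K$-closed class in $M^p$. If $p\ge1$, exactness gives $x_p=Ky+Jy'$, where $y,y'$ are basic of $b$-numbers $p-1,p+1$ and $Jy=0$. The cocycle $x-D(y+y')$ begins in $b$-number $p+2$.

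Since $b$-numbers are at most $n$, repeating this shows that $x=D\tilde y$, with $\tilde y$ basic of $b$-number at least $p-1$. If $p=0$ and $\pi[x]=0$, then (a) allows the same first step with $y=0$. So $\pi$ is injective.

Finally, let $x_0\in\mathcal A[n]$ represent a class killed by $K$. By (a), $Kx_0=-Jx_2$ with $x_2$ basic. Then $D(x_0+x_2)=Kx_2$ is a cocycle of $b$-number 3, so it equals $D\tilde y$ with $\tilde y$ of $b$-number at least 2. Thus $x_0+x_2-\tilde y$ lifts $[x_0]$. □

## 4. Rank One Case

In this section $\mathfrak g=\mathfrak{sl}_2$. The module of spin $j$ has dimension $2j+1$ and Casimir eigenvalue $j(j+1)/2$. The currents $\Theta_{\mathcal S}$ have level $-4$ in the usual normalization. They commute with a second affine algebra, of level $-3/2$, generated by
$$v^x=\tfrac12\gamma^i\gamma^i,\qquad v^h=\beta^i\gamma^i,\qquad v^y=-\tfrac12\beta^i\beta^i.$$
Let $L'$ be its Sugawara vector.

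### 4.1. Cohomology of $J$

Let $L_m$ be the simple module of level $-4$ with top of spin $m$, and let $N_m$ be the corresponding Weyl module. Let $V_m$ be the simple module of level $-3/2$ with top of dimension $m+1$. By [2], the two affine algebras embed conformally in $\mathcal S$, and
$$\mathcal S=\bigoplus_{m\ge0}L_m\otimes V_m,\qquad\omega_{\mathcal S}=L_{\mathcal S}+L'+\tfrac12\partial v^h.\tag{4.1}$$

We also use two known character formulas: each $V_m$ is the full Weyl module, and
$$\operatorname{ch}L_m=\sum_{j=0}^m(-1)^{m-j}\operatorname{ch}N_j.\tag{4.2}$$
Both are cases of the Kashiwara–Tanisaki formula [10] for the infinite dihedral group; see also [1][2].

By (4.1), $R=\bigoplus_m R_m\otimes V_m$, where $R_m=(L_m\otimes\langle b,\eta\rangle)^G$. The operators $J,F,\Delta$ act on the first factor. Put $U_m=H^*(R_m,J)$, so that $V=\bigoplus_m U_m\otimes V_m$.

**Lemma 4.1.** *The space $U_m$ is one-dimensional in each of the ghost numbers $-m,-m+2,\dots,m$, and zero in all others. The map $M^m\to V$ is an isomorphism onto $U_m^{-m}\otimes V_m$.*

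Proof: By (4.2), the kernel of $N_m\to L_m$ has the character of $L_{m-1}$, so it is $L_{m-1}$. This gives a resolution
$$0\to N_0\to N_1\to\cdots\to N_m\to L_m\to0$$
by free $U(\mathfrak g_-)$-modules. Their tops have different spins. So $H_r(\mathfrak g_-,L_m)$ is irreducible of spin $m-r$ for $0\le r\le m$, and zero otherwise. The contravariant form on $L_m$ gives the same answer for $H^r(\mathfrak g_+,L_m)$.

By Lemma 2.2 we may replace $R_m$ by $\Pi R_m$. By Lemma 2.3, the only contributions to its $J_c$-cohomology come from constituents of spin $j=m-r$ in $\Lambda[j(j+1)/2]$.

A highest vector of spin $j$ in $\Lambda$ needs at least $j$ factors $et^{-k}$, where $e$ is the positive root vector. In weight $j(j+1)/2$ the only possibility is $et^{-1}\wedge\cdots\wedge et^{-j}$, which has $b$-number $j$. Since $J_c$ preserves $b$-number, the spectral sequence degenerates. Hence $H^*(\Pi R_m,J_c)$ is one-dimensional in each bidegree $(p,r)$ with $p+r=m$, and zero elsewhere.

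All these classes have ghost number congruent to $m$ modulo 2. So the spectral sequence of the double complex $(\Pi R_m,J_c,J_b)$ also degenerates. Its row $r=0$ is the basic part of $\Pi R_m$. This is one-dimensional, has $b$-number $m$, and maps isomorphically onto $U_m^{-m}$. □

**Lemma 4.2.** *The map $F^m:U_m^{-m}\to U_m^m$ is nonzero. Consequently there is an $\mathfrak{sl}_2$-action on $V$ with lowering operator $F$, with Cartan element equal to minus the ghost number, and with raising operator $E$ satisfying $\operatorname{Ker}E=\bigoplus_m M^m$.*

Proof: Put $a=\gamma^ib^i$ and $a'=\beta^i\eta^i$. The element $x_m=a(-m)\cdots a(-1)1$ is basic and $J$-closed. It has $b$-number $m$, $\beta\gamma$-number $m$ and weight $m(m+1)/2$. The modes of $a$ anticommute, and Wick's theorem gives
$$[a(j),a'(k)]=\omega_{\mathcal W}(j+k)+j\,v^h(j+k-1)-3\binom j2\delta_{j+k,1}.$$

For $n\ge1$, the operators $v^h(n)$ and $\omega_{\mathcal W}(n+1)$ kill every $x_m$. Indeed, they replace a factor $a(-j)$ by a multiple of $a(n-j)$, which either repeats a factor or kills 1. It follows that $a'(k+1)x_{k-1}=0$, and hence
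$$a'(k+1)x_k=\Big(\frac{k(k-1)}2-k(k-1)-\frac{3k(k+1)}2\Big)x_{k-1}=-k(2k+1)\,x_{k-1}.$$

Thus a product of modes of $a'$ sends $x_m$ to a nonzero multiple of 1. Applying $\sigma$, a product of modes of $\beta^ib^i$ does the same to $\sigma x_m$. These modes commute with $J$, and $1\neq0$ in $V$. So the class of $F^mx_m=m!\,\sigma x_m$ is nonzero.

By Lemma 4.1, $F$ therefore acts on $U_m$ as a single Jordan block. It extends to an irreducible $\mathfrak{sl}_2$-action with highest line $U_m^{-m}$. □

The decomposition $V=\bigoplus_m\mathbb C^{m+1}\otimes V_m$ agrees with that of the simple small $N=4$ algebra of central charge $-9$ [6, Theorem 2.5].

### 4.2. Structure and character

**Theorem 4.3.** *There is an exact sequence*
$$0\to\mathbf H^*_{SU(2)}(\mathbb C)\xrightarrow{\ \pi\ }V_0\xrightarrow{\ K\ }V_1\xrightarrow{\ K\ }V_2\to\cdots.$$
*Explicitly, let $a$ be a highest vector of $V_1$. Then $\pi$ is an isomorphism of vertex algebras onto*
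$$\Big\{v\in V^{-3/2}(\mathfrak{sl}_2)\ \Big|\ \sum_{j\ge0}\frac{(-L'_{-1})^j}{j!}\,v(j)a=0\Big\}.$$
*The degree is $2v^h(0)$ and the weight is $L'_0-\frac12v^h(0)$. In particular, the odd cohomology vanishes.*

Proof: We check the hypotheses of Lemma 3.2. Condition (a) is Lemma 4.1.

The subspaces of $V$ of fixed weight and $\beta\gamma$-number are finite-dimensional $\mathfrak{sl}_2$-modules. The operators $K$ and $\bar P$ have $\mathfrak{sl}_2$-weight 1 and are killed by $(\operatorname{ad}F)^2$. So they are highest vectors of two-dimensional modules, that is,
$$[E,K]=[E,\bar P]=0,\qquad[E,\bar K]=K,\qquad[E,P]=\bar P.$$
Suppose $x\in M^p$ and $Kx=0$. Then $E\bar P\bar Kx=\bar PKx=0$. Also, $\bar Px$ is a highest vector of weight $p+1$, so $EYx=\bar Px-\bar Px=0$. Since $\operatorname{Ker}E=\bigoplus M^m$, condition (b) holds. Lemma 3.2 gives the exact sequence.

By (4.1) and Lemma 2.2, $\partial$ acts on $M^m$ as $L'_{-1}$, and the weight acts as $L'_0-\frac12v^h(0)$. The class of $a=\gamma^ib^i$ is a highest vector of $M^1=V_1$. Skew-symmetry now gives
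$$Kv=a(0)v=-\sum_{j\ge0}\frac{(-\partial)^j}{j!}\,v(j)a.\qquad\square$$

Under this isomorphism, the Virasoro class $\mathbf L$ of [12] becomes $L'+\frac12\partial v^h$.

**Corollary 4.4.** *We have*
$$\sum_{d,n}\dim\mathbf H^d_{SU(2)}(\mathbb C)[n]\,z^dq^n=\frac{\displaystyle\sum_{m\ge0}(-1)^mq^{m(m+1)/2}\sum_{i=0}^m(qz^{-4})^i}{\displaystyle\prod_{n\ge1}(1-z^4q^{n-1})(1-q^n)(1-z^{-4}q^{n+1})}.$$

Proof: Give a vector of $\beta\gamma$-number $s$ and weight $n$ in $V_m$ the monomial $z^{2(s-m)}q^n$. The map $K$ preserves this grading.

The highest vector of $V_m$ has $s=m$ and weight $m(m+2)/2-m/2=m(m+1)/2$. The operator $v^y(0)$ contributes $qz^{-4}$. The modes $v^x(-n),v^h(-n),v^y(-n)$ contribute the three factors of the denominator. Now take the Euler characteristic in Theorem 4.3. □

With $u=z^4$, this series is $(1-u)^{-1}$ times
$$1+uq+(1+u+u^2)q^2+(2+2u+u^2+u^3)q^3+(u^{-1}+3+4u+3u^2+u^3+u^4)q^4+\cdots.$$

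**Remark 4.5.** The algebra $\mathbf H^*_G(\mathbb C)$ is the tensor product of the algebras attached to the center and to the simple factors [15]. It is therefore now known whenever all simple factors have rank one. By (1.1), so is $\mathbf H^*_{SU(2)}(\mathcal Q'(M))_+$ for every $SU(2)$-manifold $M$.

## 5. General Case

### 5.1. The image of $\pi$

By (2.2), it suffices to prove two things: that $\bar PP$ preserves $\bar{\mathcal A}$, and that $K\bar K\bar{\mathcal A}$ lies in the image of $\pi$.

**Lemma 5.1.** *Suppose $\mathfrak g\neq\mathfrak{sl}_2$. Let $\omega\in\mathcal A$ be homogeneous, and let $z$ be $K\bar K\omega$ or $\bar PP\omega$. Then $\Pi z\in\mathcal A$. In particular, $[z]\in\bar{\mathcal A}$.*

Proof: Let $\phi_m$ stand for $\gamma(m-1)$ in the first case and for $\beta(m)$ in the second. These operators commute with one another and lower weight by $m$. They satisfy $[\Theta_{\mathcal S}^\xi(k),\phi^\zeta_m]=\phi_{m+k}^{[\xi,\zeta]}$. The $J$-cocycle $z$ lies in $R^{0,0}\oplus R^{1,1}$, and its second component is
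$$u=\sum_{m,n\ge1}b^i(-m)\eta^j(-n)\,\phi^i_m\phi^j_n\omega.$$

For $N\ge2$, let $T_N$ be the span of the vectors $\phi^i_m\phi^j_n\omega$ with $m,n\geq1$ and $m+n=N$. It vanishes for large $N$. Its constituents occur in $\mathfrak g\otimes\mathfrak g$, and those of $T_2$ occur in $\mathrm{Sym}^2\mathfrak g$. Since $\omega$ is invariant, $\Theta^\xi_{\mathcal S}(k)T_N\subset T_{N+k}$ for $k\ge0$.

Let $X_N$ be the $\hat{\mathfrak g}$-module generated by $\sum_{N'\ge N}T_{N'}$, and let $w$ be the weight of $\omega$. Then $X_N/X_{N+1}$ is generated by the image of $T_N$, which has weight $w-N$ and is killed by $\mathfrak g_+$. The operator $L_{\mathcal S}(1)-\omega_{\mathcal S}(1)$ commutes with $\hat{\mathfrak g}$. So its eigenvalues on $X_N/X_{N+1}$ are of the form $N-w-\mathrm{Cas}(\lambda)$, with $\lambda$ a constituent of $T_N$.

Consequently, on the weight $w$ part of $X_2\otimes\langle b,\eta\rangle$, the eigenvalues of $\Delta$ are of the form $N-\mathrm{Cas}(\lambda)$. By Lemma 2.4 none is zero. Hence $\Pi u=0$, and $\Pi z$ is a $J$-cocycle in $R^{0,0}$. □

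To lift such cocycles to $D$-cocycles we need a vanishing theorem. For $s\geq2$ put
$$\Omega^\xi_s=\sum_{m+n=s,\ m,n\ge1}b^i(-m)\,b^{[\xi,\xi_i]}(-n)\in\Lambda^2.$$
Let $\mathcal I$ be the span of these elements. Since $\zeta t^k$ sends $\Omega_s^\xi$ to $\Omega^{[\zeta,\xi]}_{s-k}$, the space $\mathcal I$ is a $\mathfrak g[t]$-module. So are
$$B_j=\Lambda^1\cdot\mathcal I^j\subset\Lambda^{2j+1},\qquad B=\bigoplus_{j\ge1}B_j.$$

We use Garland's theorem in the following form [9], [11, Theorem 3.10]. The constituents $\mu$ of $\Lambda[N]$ with $\mathrm{Cas}(\mu)=N$ occur with multiplicity one. Their highest vectors are the products
$$\bigwedge_{\alpha>0}\ \bigwedge_{k=1}^{n_\alpha}e_\alpha t^{-k},\qquad n_\alpha=\lfloor\alpha(x)\rfloor,\tag{5.1}$$
of weight $N$, where $x$ is an interior point of an alcove in the dominant chamber.

**Lemma 5.2.** *The operator $\Delta$ is invertible on $H^\bullet(\mathfrak g[t],\mathfrak g;B\otimes\mathcal S)$.*

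Proof: By Lemma 2.3, it suffices to show that no vector (5.1) lies in $B$. We show that the monomial (5.1) has coefficient zero in every element of $B_j$, $j\geq1$, when expanded in a root basis.

For positive roots $\alpha,\alpha'$, a term $e_\alpha t^{-m}\wedge e_{\alpha'}t^{-n}$ can occur in an element of $\mathcal I$ only if $\alpha+\alpha'$ is a root. In particular, neither root is then $\theta$.

Suppose $n_\theta\ge2$. Then (5.1) contains both $e_\theta t^{-1}$ and $e_\theta t^{-2}$. The factors from $\mathcal I$ can supply neither, and the factor $\Lambda^1$ can supply only one.

Suppose $n_\theta\le1$. Then all $n_\alpha\le1$. Since $n_{\alpha+\alpha'}\ge n_\alpha+n_{\alpha'}$, no two roots occurring in (5.1) add up to a root. So no term of an element of $\mathcal I$ divides (5.1). □

**Proposition 5.3.** *If $\mathfrak g\neq\mathfrak{sl}_2$ and $\omega\in\mathcal A$, then $K\bar K[\omega]$ lies in the image of $\pi$.*

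Proof: Take $\omega$ homogeneous and put $z=K\bar K\omega$. This element is killed by both $J$ and $K$.

The operator $\Delta'=\Delta-C(1)$ commutes with $D$ by Lemma 2.2. Since $C(1)$ lowers ghost number by 2, the operators $\Delta$ and $\Delta'$ have the same eigenvalues on the finite-dimensional space of the weight and degree of $z$. Choose a polynomial $\psi$ which is 1 to high order at 0, and 0 to high order at the other eigenvalues. Then
$$z'=\psi(\Delta')z$$
is a $D$-cocycle, and its ghost number zero component is $\psi(\Delta)z=\Pi z\in\mathcal A$.

The operator $C(1)$ does not increase the number $r$ of $\eta$'s. Its part preserving $r$ is
$$C_b=\pm\sum_{s\ge2}\Omega^k_s\,\gamma^k(s-1).$$
Put $\Delta''=\Delta-C_b$, and let $u$ be as in Lemma 5.1. Then $z'$ has components only with $r\le1$, and its component with $r=1$ is $u'=\psi(\Delta'')u$. We note three facts.

- Since $\psi(\Delta)u=0$, every remaining term of $u'$ involves $C_b$. So $u'\in C^1(\mathfrak g[t],\mathfrak g;B\otimes\mathcal S)$.
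- The $r=2$ component of $Dz'=0$ says that $J_cu'=0$.
- The component of $[D,\Delta']=0$ which raises $r$ says that $[J_c,\Delta'']=0$.

Now $C_b$ maps $B_j$ into $B_{j+1}$, while $\Delta$ preserves $j$. By Lemma 5.2, $\Delta''$ is therefore invertible on $H^1(\mathfrak g[t],\mathfrak g;B\otimes\mathcal S)$. But a power of $\Delta''$ kills $u'$. Hence $u'=J_cy$ for some $y\in(B\otimes\mathcal S)^G$.

The $D$-cocycle $x=z'-Dy$ is horizontal, hence basic. Since $y$ has $b$-number at least 3, we have $x_0=\Pi z$. Thus $\pi[x]=[z]$. □

**Theorem 5.4.** *For every simple $G$, the image of $\pi$ is $\bar{\mathcal A}\cap\operatorname{Ker}K$. Its positive weight part is $K\bar K\bar{\mathcal A}_+$.*

Proof: For $\mathfrak g\ne\mathfrak{sl}_2$, combine Lemma 3.1, equation (2.2), Lemma 5.1 and Proposition 5.3.

For $\mathfrak g=\mathfrak{sl}_2$, the first assertion is part of Theorem 4.3. In this case $\bar{\mathcal A}$ is the kernel of $F$ on $V^0$, by Lemma 4.2. Both $K\bar K$ and $\bar PP$ commute with $F$, so they preserve $\bar{\mathcal A}$. The second assertion follows from (2.2). □

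### 5.2. Classes of negative degree

Let $f_1,\dots,f_\ell$ be homogeneous generators of $\mathrm{Sym}(\mathfrak g)^G$, of degrees $d_1,\dots,d_\ell$.

**Corollary 5.5.** *For every simple $G$, the character of $\mathbf H^*_G(\mathbb C)$ is coefficientwise at least*
$$z^4\Big(\prod_{a=1}^\ell\prod_{k\ge0}\frac1{1-z^{-2d_a}q^{d_a+k}}-1\Big).$$
*In particular, $\mathrm{Sym}^n(\mathfrak g)^G$ embeds in $\mathbf H_G^{4-2n}(\mathbb C)[n]$ for $n\geq1$. The vertex algebra $\mathbf H^*_G(\mathbb C)$ is not finitely strongly generated.*

Proof: The elements $\partial^kf_a(\beta)$ lie in $\mathcal A$. They generate a polynomial algebra $\mathcal B$, because the differentials $df_a$ are independent at regular points.

We claim that $\mathcal B$ embeds in $V$. Let $\mathrm{pr}:\mathcal S\to\langle\beta\rangle$ set all variables $\gamma(-k)$ to zero. Let $\vartheta^\xi(k)$ be the derivation of $\langle\beta\rangle$ sending $\beta^\zeta(-m)$ to $\beta^{[\xi,\zeta]}(k-m)$, read as zero if $k\ge m$. For $k\geq1$,
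$$\Theta^\xi_{\mathcal S}(k)|_{\langle\beta\rangle}=\vartheta^\xi(k),\qquad\mathrm{pr}\circ\Theta^\xi_{\mathcal S}(-k)=\vartheta^\xi(-k)\circ\mathrm{pr}.$$
For $\xi$ in the compact form, $\vartheta^\xi(-k)$ is adjoint to $-\vartheta^\xi(k)$ in the positive definite Fock inner product.

If $\omega\in\mathcal B$ is $J$-exact, then $\omega\in J_bR^{1,0}\subset\mathfrak g_-\mathcal S$. Applying $\mathrm{pr}$ puts $\omega$ in the sum of the images of the $\vartheta^\xi(-k)$. This sum is orthogonal to $\omega$, so $\omega=0$. The claim follows.

The operators $P$ and $\bar P$ kill $\mathcal B$. Hence $\bar PPK\bar K\omega=-n^2\omega$ for $\omega\in\mathcal B[n]$. So $K\bar K$, which has degree 4, embeds $\mathcal B_+$ in the image of $\pi$. This gives the lower bound.

Finally, put $\varepsilon=\deg+2\,\mathrm{wt}$. This grading is nonnegative on $R$, additive under Wick products, and raised by 2 under $\partial$. By Theorem 5.4, every nonconstant homogeneous element of $\operatorname{Im}\pi$ has $\varepsilon\ge4$. So derivatives and Wick products of such elements have $\varepsilon\geq6$.

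The subspace with $\varepsilon=4$ contains $K\bar K[f(\beta)]$ for every homogeneous invariant $f$ of positive degree, so it is infinite-dimensional. Hence $\operatorname{Im}\pi$, and therefore $\mathbf H^*_G(\mathbb C)$, has no finite strong generating set. □

### 5.3. Weight two classes

For a $G$-module $U$, put $I_U(y)=\sum_k\dim(U\otimes\mathrm{Sym}^k\mathfrak g)^G\,y^k$. These series are determined by Kostant's generalized exponents.

**Theorem 5.6.** *For every simple $G$, the map $\pi$ is injective in weights at most 2. The space $\mathbf H^*_G(\mathbb C)[2]$ is purely even, and*
$$\sum_s\dim\mathbf H_G^{2s}(\mathbb C)[2]\,y^s=yI_{\mathfrak g}+(1+y^2)I_{\mathrm{Sym}^2\mathfrak g}-2yI_{\bigwedge^2\mathfrak g}+2I_{\mathbb C}\sum_{a<a'}y^{d_a+d_{a'}-1}.$$

Proof: *Injectivity.* In weights at most 2, every element of $R$ of negative ghost number is horizontal. Hence $M^p\to V$ is injective for all $p$, and $M^p=V^{-p}$ for $p\geq1$. To apply Lemma 3.2, it remains to show that $Yx\in\bar{\mathcal A}$ for $x\in V^{-1}$. In weight 1 this is clear, since $R^{1,1}[1]=0$.

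In weight 2, the $R^{1,1}$-component of a cocycle of ghost number zero has the form $\eta^j(-1)b^i(-1)T_{ji}$, with $T_{ji}$ polynomial in the $\gamma(-1)$. Here $\Delta$ acts as $2-\mathrm{Cas}$, with $\mathrm{Cas}$ applied to the $T_{ji}$. By Lemma 2.4, $\Pi$ kills this component if $T$ is symmetric. The class then lies in $\bar{\mathcal A}$.

Write $x=b^i(-1)x_i+b^i(-2)x_i'$. For $Yx$ one finds
$$T_{ji}=\tfrac12\big(\beta^j(1)x_i+\beta^i(1)x_j\big),$$
which is symmetric. This proves injectivity.

*The image.* Let $Z=\operatorname{Ker}K\cap\operatorname{Ker}\bar K\subset V[2]$. We claim that $\bar{\mathcal A}[2]\cap\operatorname{Ker}K=Z^0$. One inclusion was noted after (2.2).

Conversely, let $v\in Z^0$, and let $x$ represent $\bar Pv$. Then $[\bar Kx]=-2v$ and $[Kx]=0$. Since ghost number $-3$ does not occur in weight 2, we have $Kx=0$. This says that $\gamma^j(0)x_i$ is symmetric in $i,j$. That is the tensor $T_{ji}$ of $\bar Kx$, so $v\in\bar{\mathcal A}$.

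*The character.* Let $z_g$ and $v_g$ be the characters of $Z^g$ and $V^g[2]$, with $y$ recording the $\beta\gamma$-number. By Lemma 2.1,
$$V[2]=Z\oplus PZ\oplus\bar PZ\oplus P\bar PZ.$$
Therefore $Z^g=0$ for $|g|\ge2$, $z_{\pm1}=y\,v_{\pm2}$, and
$$\sum_g(-1)^gv_g=(1-y^{-1})^2(z_0-z_1-z_{-1}).$$

We compute the left side on $R[2]$. In each positive weight, the oscillators form a copy of $\mathfrak g$ tensored with a superspace of character $\chi=y+y^{-1}-2$. The symmetric and exterior squares of this superspace have characters $\chi(y+y^{-1})$ and $-2\chi$. Thus
$$\sum_g(-1)^gv_g=\chi\Big(I_{\mathfrak g}+(y+y^{-1})I_{\mathrm{Sym}^2\mathfrak g}-2I_{\bigwedge^2\mathfrak g}\Big).$$
Since $\chi=y(1-y^{-1})^2$, we obtain
$$z_0=yI_{\mathfrak g}+(1+y^2)I_{\mathrm{Sym}^2\mathfrak g}-2yI_{\bigwedge^2\mathfrak g}+y(v_2+v_{-2}).$$

Poincaré duality [8] gives $v_2=v_{-2}$. Explicitly, the anti-involution
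$$\beta(n)\leftrightarrow\gamma(-n-1),\qquad b(n)\mapsto b(-n),\qquad\eta(n)\mapsto-\eta(-n)$$
sends $J$ to $-J$. It defines a perfect pairing of $R^{p,r}$ with $R^{r,p}$ which respects weight and $\beta\gamma$-number.

Finally, $V^{-2}[2]$ consists of the $J$-closed invariant polynomial 2-forms $T_{ij}(\gamma)b^ib^j$ on $\mathfrak g$. The part of $J(T_{ij}b^ib^j)$ containing $\beta$ is, up to a nonzero factor, the contraction with $[\beta,\gamma]$. So a closed form is annihilated by the tangent vectors to the adjoint orbits. It is therefore determined by its restriction to a Cartan subalgebra.

By Solomon's theorem [16], the Weyl group invariant 2-forms on a Cartan subalgebra are free over the invariants, with basis $df_a\wedge df_{a'}$, $a<a'$. All of them extend to $J$-closed elements, because $J\big(\frac{\partial f_a}{\partial\gamma^i}b^i\big)=0$ by [12, Section 7.1]. Hence
$$v_{-2}=I_{\mathbb C}\sum_{a<a'}y^{d_a+d_{a'}-2}.\qquad\square$$

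For $SU(2)$ the formula gives $(1+y^2+y^4)/(1-y^2)$, in agreement with Corollary 4.4. For $SU(3)$ it gives
$$\frac{1+y+2y^2+y^3+y^4+y^5+y^6}{(1-y^2)(1-y^3)}.$$

## 6. Concluding Remarks

The results above suggest the following statement.

**Question 6.1.** *Is $\pi:\mathbf H^*_G(\mathbb C)\to\bar{\mathcal A}\cap\operatorname{Ker}K$ an isomorphism for every simple $G$?*

We have proved surjectivity in general. We have proved injectivity in rank one, and in weights at most 2 for every rank. A positive answer would imply that $\mathbf H^*_G(\mathbb C)$ is always purely even. Lemma 3.2 gives a sufficient condition, but our verification of it in all weights uses the decomposition (4.1), for which we have no substitute in higher rank.

Theorem 4.3 turns Linshaw's conjecture on strong generators [15] into a question about an explicit subalgebra of $V^{-3/2}(\mathfrak{sl}_2)$. We do not settle that conjecture here.
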